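\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\RR{\mathbb{R}}
\newcommand\PP{\mathbb{P}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cF{\mathcal{F}}
\newcommand\cL{\mathcal{L}}
\newcommand\cT{\mathcal{T}}
\newcommand\fS{\mathfrak{S}}
\newcommand\ba{\mathbf{a}}
\newcommand\ve{\varepsilon}
\newcommand\dd{\,\mathrm{d}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\disc}{disc}
\newtheorem{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Pencils of binary cubics and Fano threefolds]{Pencils of binary cubic forms and Manin's conjecture for a family of Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
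The thin set version of the Manin--Peyre conjecture is proved over $\QQ$ for all smooth Fano threefolds in the Mori--Mukai family 3-12. The thin set is Zariski dense, and no closed subset can take its place.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be the blow-up of $\PP^3_\QQ$ along a twisted cubic $\Gamma$ and a line $\ell$ disjoint from it. This is a smooth Fano threefold of degree $28$ and Picard rank $3$. Such threefolds depend on one modulus and make up family 3-12 in the classification of Mori and Mukai \cite{MM}. Every member of the family over $\QQ$ with a rational point has this shape, since the contraction to $\PP^3$ is canonical and a curve of genus $0$ and odd degree is rational.

Let $S_n$ be the lattice of integral binary forms of degree $n$ in $u,v$. We identify $\PP^3$ with $\PP(S_3^*)$, in such a way that $\Gamma$ consists of the evaluation maps $e_\theta:f\mapsto f(\theta)$. The line $\ell$ is then the annihilator $W^\perp$ of a primitive sublattice $W\subset S_3$ with basis $f_0,f_1$, where $R=|\Res(f_0,f_1)|\neq 0$. In $\PP(W)\times\PP(S_2)\times\PP(S_3^*)$ the threefold $X$ is given by
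\begin{equation}\label{eq:X}
y(f)=y(uq)=y(vq)=0.
\end{equation}
By a \emph{solution} we mean a triple $(f,q,y)\in W\times S_2\times S_3^*$ of primitive vectors satisfying \eqref{eq:X}. Each rational point corresponds to $8$ solutions. Any choice of three norms gives an anticanonical height $H=\|f\|\|q\|\|y\|$.

We call a solution \emph{good} if $f$ is irreducible over $\QQ$ and $y\notin W^\perp$. The remaining solutions define a set $\Omega\subset X(\QQ)$. It is thin, because its points lie on a divisor or lift to an irreducible triple cover of $X$. Put
$$
N(B)=\#\{x\in X(\QQ)\setminus\Omega: H(x)\le B\}.
$$
The conjecture of Manin \cite{FMT}, as refined by Peyre \cite{P95,P03}, predicts that $N(B)$ has order $B(\log B)^2$ and specifies the leading constant.

To write this constant down, let $\cT\subset\mathbb{A}^9$ be the torsor over $X$ defined by \eqref{eq:X} and $f,q,y\neq0$, and let $\omega$ be its Leray measure. Let $\sigma_p$ be the measure of the set of triples of primitive vectors in $\cT(\QQ_p)$. Let $\sigma_\infty$ be the measure of the subset of $\cT(\RR)$ on which $0\le \log\|f\|,\log\|q\|\le 1$ and $H\le 1$. We shall see that $\sigma_p=(1-p^{-2})^3$ for $p\nmid R$, and we set $\fS=\prod_p\sigma_p$.

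\begin{thm}\label{t:main}
As $B\to\infty$ we have $N(B)\sim c_XB(\log B)^2$, where $c_X=\frac{1}{64}\sigma_\infty\fS$ is Peyre's constant.
\end{thm}

The set $\Omega$ is Zariski dense, and this cannot be avoided.

\begin{cor}
For every non-empty open subset $U\subset X$ we have
$$
\liminf_{B\to\infty}\frac{\#\{x\in U(\QQ):H(x)\le B\}}{B(\log B)^2}>c_X.
$$
\end{cor}

Failures of the closed set version of the conjecture go back to Batyrev and Tschinkel \cite{BT96}, and were studied for threefolds by Browning and Loughran \cite{BL}. The geometry of the exceptional set is treated by Lehmann, Sengupta and Tanimoto \cite{LST}, and for Fano threefolds by Gao \cite{Gao}.

Most of the known asymptotic formulae for Fano threefolds rely on a group action with a dense orbit. They cover flag varieties \cite{FMT}, toric varieties \cite{BT98}, compactifications of vector groups \cite{CLT}, and the spherical threefolds of Blomer, Br\"udern, Derenthal and Gagliardi \cite{BBDG}. None of this applies to $X$, whose automorphism group has dimension at most $1$ and is finite in general. The closest earlier result is due to Bonolis, Browning and Huang \cite{BBH}. They handle diagonal members of family 2-25, which has Picard rank $2$, assuming that the blown-up curve has no real points. General lower and upper bounds for Fano threefolds are given by Manin \cite{Manin} and Tanimoto \cite{Tan}, but we know of no earlier asymptotic formula for any member of family 3-12. Theorem \ref{t:main} covers every member with a rational point, with no hypothesis at the real place. We do not obtain an explicit error term.

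The proof controls the three factors of the height separately. Given $F,Q,Y\gg1$, we put
$$
B=FQY,\quad D_1=\frac{Y}{F},\quad D_2=\frac{Y^2}{Q},\quad D_3=\frac{FQ^2}{Y},\quad V=\frac{Q^2}{FY}=\frac{Q^3}{B}.
$$
Note that $D_1D_3=Q^2$. For a continuous function $w(f,q,y)$ with compact support in the region $f,q,y\neq 0$, let
$$
S(w)=\sum_{(f,q,y)\text{ good}}w\Big(\frac fF,\frac qQ,\frac yY\Big).
$$
Most of our work goes into the following estimate.

\begin{thm}\label{t:box}
Fix $w$ and $\delta>0$. Suppose that $\min\{F,D_1,D_2,D_3\}\ge B^\delta$, and that one of the following holds:
\begin{enumerate}
\item $V\le B^{-\delta}$ and $D_1\le QB^{-\delta}$;
\item $V\ge B^{\delta}$;
\item $V\le B^{-\delta}$ and $D_3\le QB^{-\delta}$.
\end{enumerate}
Then, uniformly as $B\to\infty$, we have
$$
S(w)=\Big(\fS\int_{\cT(\RR)}w\,\omega+o(1)\Big)B.
$$
\end{thm}

The three cases correspond to the three extremal contractions of $X$. In case $(i)$ we eliminate the $i$th member of $(f,q,y)$, at the cost of introducing a greatest common divisor of size $D_i$. The resulting congruences split into lattice conditions, whose first minima are estimated on average. This technique is due to Daniel \cite{Dan}. We use it much as de la Bret\`eche and Browning \cite{dlBB} do for cubic forms, and we follow them in comparing the number of roots of a cubic with a Dedekind zeta function. The ranges between the three cases are thrown away by means of an upper bound, as in Browning and Heath-Brown \cite{BHB}. The idea of using that same bound to show that few lattices are lopsided is taken from \cite{BBH}. The only deep input is a subconvexity bound for cubic fields.

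Implied constants may depend on $W$, the norms, $w$, $\delta$ and $\ve$, where $\ve>0$ is arbitrarily small and may vary between occurrences. We write $|\cdot|$ for the Euclidean norm and $x\sim Z$ for $Z/2<x\le Z$.

\section{Cubic forms modulo $n$}

For non-zero $f\in W$, let $\rho_f(n)$ be the number of roots of $f$ in $\PP^1(\ZZ/n\ZZ)$. We shall often use the fact that
\begin{equation}\label{eq:res}
\text{$f_0$ and $f_1$ have a common root modulo $n$ only if $n\mid R$.}
\end{equation}
The first part of the next lemma is well known (compare Stewart \cite{St}).

\begin{lemma}\label{l:rho}
\begin{enumerate}
\item If $f$ is primitive and $a\ge1$ then $\rho_f(p^a)\le 3p^{a-\lceil a/3\rceil}$.
\item For any $f\neq0$ we have $\sum_{n\le Z}\rho_f(n)\ll |f|^\ve Z^{1+\ve}$.
\item There are $O(F^{2/3})$ reducible primitive $f\in W$ with $|f|\le F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Factor $f$ over $\overline{\QQ}_p$ into three linear forms of norm $1$. At a root modulo $p^a$ one of them has absolute value at most $p^{-a/3}$. This confines the root to one of three classes modulo $p^{\lceil a/3\rceil}$, which proves (1).

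For primitive $f$ it follows that $\sum_n\rho_f(n)n^{-1-\ve}\ll1$. If $f=kf'$ with $f'$ primitive, and $j=\gcd(k,n)$, then $\rho_f(n)\ll j^{1+\ve}\rho_{f'}(n/j)$. This gives (2).

Finally, a primitive zero $\theta\in\ZZ^2$ of $f$ determines $f$ up to sign, since $f$ is proportional to $f_1(\theta)f_0-f_0(\theta)f_1$. By \eqref{eq:res} we have $|f|\gg|\theta|^3$, whence (3).
\end{proof}

\begin{lemma}\label{l:lat}
Let $L$ be a Euclidean lattice of rank $r\in\{2,3\}$. Let $\Lambda$ be a lattice with $nL\subset\Lambda\subset L$ and successive minima $\lambda_j$. Let $\Lambda^*$ be the set of vectors of $\Lambda$ that are primitive in $L$, and let $\delta(\Lambda)$ be its density in $L$. Suppose that $g$ is supported in $0<|x|\le Z$, with $g\ll1$ and $\nabla g\ll Z^{-1}$. Then
$$
\sum_{x\in\Lambda^*}g(x)=\frac{\delta(\Lambda)}{\det L}\int g+O\Big(n^\ve\log(2+Z/\lambda_1)\sum_{j=0}^{r-1}\frac{Z^j}{\lambda_1\cdots\lambda_j}\Big).
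$$
\end{lemma}

\begin{proof}
The sum of $g$ over any lattice $\Lambda'$ equals $\int g/\det\Lambda'$, with the usual error $O(\sum_{j<r}Z^j/\lambda_1'\cdots\lambda_j')$. We apply M\"obius inversion, taking $\Lambda'=\Lambda\cap k_1k_2L$ with $k_1\mid n$ and $\gcd(k_2,n)=1$. Then $\Lambda'=k_2(\Lambda\cap k_1L)$, so that $\lambda_j'\ge k_2\lambda_j$. The errors from $k_2\le K=\max\{1,Z/\lambda_1\}$ are satisfactory. For $k_2>K$ the sums are empty, and for each $k_1$ the main terms add up to $O(Z^rK^{1-r}/\det\Lambda)=O(K)$.
\end{proof}

When $r=3$ we say that $\Lambda$ has \emph{type $n$} if $\Lambda=\ZZ x_0+nL$, with $x_0$ primitive modulo $n$. In this case $\Lambda$ has index $n^2$ and $\delta(\Lambda)=\gamma(n)n^{-2}$, where
$$
\gamma(n)=\prod_{p\mid n}(1-p^{-1})\prod_{p\nmid n}(1-p^{-3}).
$$
If moreover $L=S_2$, then $\lambda_1\ge1$, and $\lambda_1\lambda_2\ge n$ because $n$ divides the cross product of any two vectors of $\Lambda$. For $Z\ge1$ the error in Lemma \ref{l:lat} is then
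\begin{equation}\label{eq:type}
\ll(nZ)^\ve(Z+Z^2/n),
\end{equation}
and $\Lambda$ contains $O(1+Z^2/n+Z^3/n^2)$ primitive vectors of length at most $Z$.

For $\theta\in\PP^1(\ZZ/n\ZZ)$, let $W_\theta=\{f\in W:n\mid f(\theta)\}$. By \eqref{eq:res} its index in $W$ lies between $n/R$ and $n$. Put $\bar\rho(n)=\sum_\theta\delta(W_\theta)$. Then $\zeta(2)\bar\rho$ is multiplicative and bounded, and it equals $1$ on powers of primes $p\nmid R$.

We will need the following theorem of Blomer, Harcos and Michel \cite{BHM}, which sharpens work of Duke, Friedlander and Iwaniec \cite{DFI}. For a cubic field $K$ of discriminant $d_K$, we have
$$
\zeta_K(s)\ll|s|^{O(1)}|d_K|^{1/4-1/1889}\qquad(\Re s=\tfrac12).
$$
For cyclic $K$ this already follows from Burgess's bound. The Phragm\'en--Lindel\"of principle then gives
\begin{equation}\label{eq:sub}
\zeta_K(s)\ll|s|^{O(1)}|d_K|^{1/8-1/4000}\qquad(\Re s=\tfrac34).
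\end{equation}

\begin{lemma}\label{l:mean}
Let $F,D\gg1$, let $m\ge1$, and let $g$ be either $1$ or $\gamma$. Let $h(f,t)=h_0(f/F,t/D)$, where $h_0$ is a fixed smooth function with compact support in $f\neq0$, $t>0$. Then
$$
\sum_{f}\sum_{d}\rho_f(dm)g(dm)h(f,d)=\sum_d\bar\rho(dm)g(dm)\int h(f,d)\dd f+O(m^3F^{2-1/3000}D).
$$
Here $f$ runs over the irreducible primitive elements of $W$, and $\dd f$ gives $W$ covolume $1$.
\end{lemma}

\begin{proof}
Put $D_0=F^{2-1/500}$, and suppose first that $D\le D_0$. Let $Z\asymp mD$ be an upper bound for $n=dm$. By Lemma \ref{l:rho} we may include the reducible $f$, with error $O(F^{2/3+\ve}Z^{1+\ve})$. We then apply Lemma \ref{l:lat} to each $W_\theta$, which produces the stated main term. Since $\lambda_1(W_\theta)\ll\sqrt n$, we have
$$
\sum_{n\le Z}\sum_\theta\frac1{\lambda_1(W_\theta)}\le\sum_{0<|f'|\ll\sqrt Z}\frac1{|f'|}\sum_{n\le Z}\rho_{f'}(n)\ll Z^{3/2+\ve}.
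$$
The total error is therefore $O((FZ)^\ve(Z^2+FZ^{3/2}))$, which suffices.

Now suppose that $D>D_0$, and let $K$ be the cubic field defined by $f$. If $p\nmid\disc f$ then $\rho_f(p^a)$ is the number of primes of $K$ with norm $p$, for every $a\ge1$. At the other primes Lemma \ref{l:rho} gives $\rho_f(p^a)\le3p^{2a/3}$. Hence
$$
\sum_d\rho_f(dm)g(dm)d^{-s}=\zeta_K(s)G(s),
$$
where $G$ is holomorphic and $O(mF^\ve)$ for $\Re s\ge\frac34$. Since $d_K\ll F^4$, Mellin inversion and \eqref{eq:sub} show that the inner sum in the lemma is
$$
\Res_{s=1}(\zeta_KG)\int h(f,t)\dd t+O(mF^{1/2-1/1000+\ve}D^{3/4}).
$$
The same holds with $D_0$ in place of $D$. Thus the left hand side of the lemma, divided by $D$, changes by $O(mF^{2-1/2000+\ve})$ when $D$ is replaced by $D_0$. The same is true of the main term, because $\sum_d\bar\rho(dm)g(dm)d^{-s}$ is the product of $\zeta(s)$ and a function that is holomorphic and $O(m^\ve)$ for $\Re s\ge\frac34$. This reduces us to the first case.
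\end{proof}

Taking $m=1$ and $g=1$ we deduce that
\begin{equation}\label{eq:mean}
\sum_{|f|\sim F}\ \sum_{n\sim D}\rho_f(n)\ll F^2D,
\end{equation}
where $f$ is again restricted to be irreducible and primitive.

\section{Three parametrisations of the torsor}

The equations \eqref{eq:X} are linear in each of $f$, $q$ and $y$, and in each case they can be solved by taking maximal minors. Writing $y_j=y(u^{3-j}v^j)$, this leads to
\begin{align*}
\Phi_1(y)&=y(f_1)f_0-y(f_0)f_1\in W,\\
\Phi_2(y)&=(y_1y_3-y_2^2)u^2+(y_1y_2-y_0y_3)uv+(y_0y_2-y_1^2)v^2\in S_2,\\
\Phi_3(f,q)&=\det(f,uq,vq,\,\cdot\,)\in S_3^*.
\end{align*}
These vanish when $y\in\ell$, when $y\in\Gamma$ and when $q\mid f$, respectively. None of them vanishes at a good solution. Let $d_i$ be the content of $\Phi_i$, so that
$$
\Phi_1=\pm d_1f,\qquad\Phi_2=\pm d_2q,\qquad\Phi_3=\pm d_3y.
$$
If $|f|\asymp F$, $|q|\asymp Q$ and $|y|\asymp Y$, then $d_i\ll D_i$.

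Let $\Delta(q)=\det(f_0,f_1,uq,vq)$. Expanding the determinants gives $\Phi_1(\Phi_3(f,q))=\Delta(q)f$, and so
\begin{equation}\label{eq:d1d3}
d_1d_3=|\Delta(q)|.
\end{equation}
The zeros of $\Delta$ are the quadratic factors of members of the pencil. They are parametrised by the B\'ezoutian of $f_0$ and $f_1$, whose matrix has determinant $\pm R$. Hence $\Delta$ is a non-singular ternary quadratic form. By Hensel's lemma it has $O(n^2)$ primitive zeros modulo $n$.

\begin{lemma}\label{l:cong}
Let $f,q,y$ be primitive and let $n\ge1$.
\begin{enumerate}
\item Suppose that $y\in f^\perp$. Then $n\mid\Phi_2(y)$ if and only if $y$ lies in
$$
\Lambda(f,\theta)=\{y'\in f^\perp:y'\in\ZZ e_\theta+nS_3^*\}
$$
for some root $\theta$ of $f$ modulo $n$. The root is unique, and $\Lambda(f,\theta)$ has type $n$ in $f^\perp$.
\item We have $n\mid\Phi_3(f,q)$ if and only if $q$ lies in one of $\rho_f(n)$ lattices of type $n$ in $S_2$. These depend only on $f$ and $n$, and $q$ lies in at most one of them.
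\item The lattice $L_q=(qS_1)^\perp\subset S_3^*$ has rank $2$ and determinant $\asymp|q|^2$. Suppose that $\Delta(q)\neq0$. Then each of the maps $\Phi_3(\cdot,q):W\to L_q$ and $\Phi_1:L_q\to W$ is given by a matrix of determinant $\pm\Delta(q)$, whose entries have greatest common divisor dividing $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) we may take $n=p^a$. If $p\mid\Phi_2(y)$ then one of $y_0,y_3$ is a unit. The vanishing of $\Phi_2$ modulo $p^a$ then says exactly that $y$ is a unit multiple of some $e_\theta$.

By Gauss's lemma $qS_1$ is primitive in $S_3$, and $\Phi_3(\cdot,q)$ induces an isomorphism from $S_3/qS_1$ to $L_q$. Thus $n\mid\Phi_3(f,q)$ means that $f\equiv lq\pmod n$ for a linear form $l$. The zero of $l$ is a root of $f$, and it determines $q$ modulo $n$ up to a unit. This proves (2).

The same isomorphism gives the determinant of the first map in (3), and the second map is its adjugate. If $n$ divides all the entries, then $q$ divides both $f_0$ and $f_1$ modulo $n$, and so $n\mid R$.
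\end{proof}

Omitting the $i$th member of $(f,q,y)$ leaves a pair $\ba$ on one of the fivefolds
$$
\cA_1=\{(q,y):y(uq)=y(vq)=0\},\quad\cA_2=\{(f,y):y(f)=0\},\quad\cA_3=\{(f,q)\}.
$$
Let $\dd\ba$ be the Leray measure on $\cA_i$. Where $\Phi_i(\ba)\neq0$, the omitted member is $\lambda\Phi_i(\ba)$ for a scalar $\lambda$. Cramer's rule shows that
\begin{equation}\label{eq:leray}
\omega=\dd\ba\dd\lambda
\end{equation}
over every completion of $\QQ$.

We call $\ba$ primitive if both of its members are. Let $\nu_{i,p}(a)$ be the measure of the set of primitive $\ba\in\cA_i(\ZZ_p)$ with $p^a\mid\Phi_i(\ba)$. Put
$$
\nu_i(n)=\prod_p\nu_{i,p}(v_p(n)),\qquad\nu_i^*(d)=\sum_m\mu(m)\nu_i(dm).
$$
Lemma \ref{l:cong} gives $\nu_2(n)=\nu_3(n)=\bar\rho(n)\gamma(n)n^{-2}$.

\begin{lemma}\label{l:dens}
We have $\nu_i(n)\ll n^{-2}$. Moreover $\sum_d\nu_i^*(d)d^{2-s}=\zeta(s)G_i(s)$, where $G_i$ is holomorphic and bounded for $\Re s\ge\frac12$, and $G_i(1)=\fS$.
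\end{lemma}

\begin{proof}
We have $\nu_{i,p}(0)=(1-p^{-2})(1-p^{-3})$. We claim that $\nu_{i,p}(a)\ll p^{-2a}$ for $a\ge1$, and that
$$
\nu_{i,p}(a)=p^{-2a}(1-p^{-1})(1-p^{-2})\qquad(p\nmid R).
$$
For $i=2,3$ this follows from the formula for $\nu_i$ above. For $i=1$ there are $p^{2a}(1-p^{-2})$ primitive $y$ modulo $p^a$ with $p^a\mid\Phi_1(y)$. For each of them $\gcd(p^a,\Phi_2(y))$ divides $R$, by \eqref{eq:res}. So there are $O(p^a)$ primitive choices for $q$ modulo $p^a$, and exactly $\varphi(p^a)$ if $p\nmid R$. This proves the claim.

The analytic properties of $G_i$ now follow from its Euler product. Its $p$th factor at $s=1$ is $(1-p^{-1})\int|\Phi_i(\ba)|_p^{-1}\dd\ba$, the integral being over primitive $\ba$. By \eqref{eq:leray} this equals $\sigma_p$.
\end{proof}

Evaluating the last integral gives $\sigma_p=(1-p^{-2})^3$ for $p\nmid R$, as asserted in the introduction.

\section{Upper bounds}

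Let $U(F,Q,Y)$ be the number of good solutions with $|f|\sim F$, $|q|\sim Q$ and $|y|\sim Y$. It vanishes unless $D_1,D_2,D_3\gg1$. For $0<\kappa\ll1$, let $U_i(\kappa)$ be the number of these solutions with $d_i\le\kappa D_i$. They are the ones that lie near $\Phi_i=0$ at the real place. Put $\cL=\log(B+20)$.

\begin{lemma}\label{l:U1}
We have $U(F,Q,Y)\ll B+Q^3$ and $U_1(\kappa)+U_3(\kappa)\ll\kappa^{1/2}(B+Q^3)$.
\end{lemma}

\begin{proof}
Fix $q$ and $d_3$. By Lemma \ref{l:cong}(3), the form $f$ lies in a sublattice of $W$ of index $\gg d_3$. It also satisfies $|f|\le F$ and $|\Phi_3(f,q)|\le d_3Y$. The map $\Phi_3(\cdot,q)$ has norm $\gg Q^2$, since $f_0$ and $f_1$ have no common factor. So these inequalities define a symmetric convex region of area $O(d_3FY/Q^2)$. As $f$ is primitive, there are $O(1+FY/Q^2)$ choices for it.

It remains to count the triples $(q,d_1,d_3)$ satisfying \eqref{eq:d1d3}, with $d_1\le M_1$ and $d_3\le M_3$, where $M_1M_3\ll\kappa Q^2$. By symmetry we may suppose that $M_1\le M_3$, so that $M_1\ll\kappa^{1/2}Q$. Fix $d_1$. The region $|q|\ll Q$, $|\Delta(q)|\le Z$ has volume $O(QZ)$. Hence the possible $q$ are covered by $O(Q(M_3+Q)/d_1^2)$ cubes of side $d_1$. Each cube contains $O(d_1^2)$ primitive $q$ with $d_1\mid\Delta(q)$. The number of triples is therefore $O(M_1Q(M_3+Q))=O(\kappa^{1/2}Q^3)$. Taking $\kappa\asymp1$ gives the bound for $U$.
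\end{proof}

We also need a rough estimate for the reducible forms.

\begin{lemma}\label{l:red}
The number of solutions with $f$ reducible and
$$
|f|\le F',\quad|q|\asymp Q,\quad|\Delta(q)|\gg Q^2,\quad|y|\le Y'
$$
is $O((QF')^\ve(QY'+Q^2F'^{2/3}))$.
\end{lemma}

\begin{proof}
Fix $f$. By \eqref{eq:d1d3} we have $Q^2|f|/Y'\ll d_3\ll Q^2$. Summing over $n=d_3$ in this range, Lemmas \ref{l:cong}(2) and \ref{l:rho} show that the number of $q$ is
$$
\ll\sum_n\rho_f(n)\Big(1+\frac{Q^2}n+\frac{Q^3}{n^2}\Big)\ll(QF')^\ve\Big(Q^2+\frac{QY'}{|f|}\Big).
$$
The pair $(f,q)$ determines $y$ up to sign. We now sum over $f$, using Lemma \ref{l:rho}(3).
\end{proof}

Lemma \ref{l:U1} has the right order of magnitude when $V\ll1$. For larger $V$ we count $y$ in the lattices $\Lambda(f,\theta)$. Let $0<\kappa\ll1$, and suppose that a solution counted by $U(F,Q,Y)$ has $d_2\sim\kappa D_2$. Then $|\Phi_2(y)|\le\kappa Y^2$. Since $\Gamma$ is smooth and its ideal is generated by the coefficients of $\Phi_2$, the vector $y$ lies within $O(\kappa Y)$ of the cone over $\Gamma(\RR)$.

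Let $\Xi$ be a maximal $\kappa$-separated subset of the unit circle. For suitable constants $A,A'\ge1$, it follows that $y$ lies in one of the convex bodies
$$
\cB_\xi=\{se_\xi+z:|s|\le AY,\ |z|\le A\kappa Y\}\qquad(\xi\in\Xi),
$$
and that $|f(\xi)|\le A'\kappa F$. For given $f$ the last condition leaves $O(\kappa^{-2/3})$ choices for $\xi$.

Let $\cF$ be the set of quadruples $(f,n,\theta,\xi)$ in which $f$ is irreducible and primitive with $|f|\sim F$, the modulus satisfies $n\sim\kappa D_2$, the point $\theta$ is a root of $f$ modulo $n$, and $\xi\in\Xi$ satisfies $|f(\xi)|\le A'\kappa F$. By \eqref{eq:mean} we have
\begin{equation}\label{eq:F}
\#\cF\ll\kappa^{1/3}F^2D_2=\kappa^{1/3}B/V.
\end{equation}
For each quadruple, let $\lambda$ be the first minimum of $\Lambda(f,\theta)$ with respect to $\cB_\xi$.

\begin{lemma}\label{l:skew}
We have $\sum_{\cF}\lambda^{-2}\ll\kappa^{1/9}B(\cL^{3/4}V^{-1/3}+D_1^{-1})$.
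\end{lemma}

\begin{proof}
Write a vector attaining the minimum as $y=ky'$, with $y'$ primitive in $S_3^*$. Since $ny'\in\Lambda(f,\theta)$, minimality gives $k\mid n$. Put $n'=n/k$. Then $y'$ is a unit multiple of $e_\theta$ modulo $n'$.

Suppose first that $y'\in W^\perp$. Then $n'\mid R$ by \eqref{eq:res}, so that $|y|\gg\kappa D_2$. On the other hand $\max_j|f_j(\xi)|\gg1$, so every vector of $W^\perp\cap\lambda\cB_\xi$ has length $O(\lambda\kappa Y)$. Hence $\lambda^{-2}\ll Y^2/D_2^2=V/D_1$. By \eqref{eq:F} these quadruples make a satisfactory contribution.

For $0<t\le V^{-1/3}$, let $T(t)$ be the number of remaining quadruples with $\lambda\le t$. We claim that
\begin{equation}\label{eq:T}
T(t)\ll\cL^{9/8}t^3B.
\end{equation}
Each such quadruple gives a good solution $(f,q',y')$, with $d_2(y')=mn'$ for some $m\ll B^{O(1)}$. Fix $m$, and suppose that $k\sim K$ and $|y|\sim\beta tY$, for dyadic parameters $K\ge1$ and $\beta\ll1$. Since $y\in t\cB_\xi$, we have $|\Phi_2(y)|\ll|y|\kappa tY$. Therefore
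$$
|y'|\asymp\frac{\beta tY}K,\qquad|q'|\ll\frac{\beta t^2Q}{Km}.
$$
As $t^6Q^3=t^6VB\le t^3B$, Lemma \ref{l:U1} shows that there are $O(\beta^2t^3B/(K^2m))$ possible pairs $(f,y')$.

Given $f$ and $y'$, both $n'$ and the reduction of $\theta$ modulo $n'$ are determined. For each $k$ the direction of $e_\xi$ is known to within $O(\kappa/\beta)$, which leaves $O(1/\beta)$ choices for $\xi$. The number of choices for $\theta$ modulo $kn'$ is at most $b(k)$, where $b$ is the multiplicative function with $b(p^a)=p^a$ for $p\mid n'$ and $b(p^a)=3p^{a-1}$ otherwise. Put $\eta=1/(2\log\cL)$. Since $n'$ has $O(\cL)$ prime factors, we have
$$
\sum_{k\sim K}b(k)\le K^{2-\eta}\sum_k\frac{b(k)}{k^{2-\eta}}\ll K^{2-\eta}\prod_{p\mid n'}\Big(1-\frac1{p^{1-\eta}}\Big)^{-1}\ll K^{2-\eta}(\log\cL)^{O(1)}.
$$
Summing over $\beta$, $K$ and $m$ gives $T(t)\ll\cL(\log\cL)^{O(1)}t^3B$, which proves \eqref{eq:T}.

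Now let $t_0^3=\kappa^{1/3}\cL^{-9/8}V^{-1}$, reduced by a constant factor if necessary so that $t_0^3V\le1$. We use \eqref{eq:T} in dyadic ranges for $\lambda\le t_0$, and \eqref{eq:F} for $\lambda>t_0$. The total is $O(t_0^{-2}\kappa^{1/3}B/V)$, as required.
\end{proof}

\begin{lemma}\label{l:U2}
Suppose that $V\gg1$. Then
$$
U(F,Q,Y)\ll B(1+\cL^{3/4}V^{-1/3}),\qquad U_2(\kappa)\ll\kappa^{1/9}B(1+\cL^{3/4}V^{-1/3}).
$$
\end{lemma}

\begin{proof}
We may assume that $D_1\gg1$. Consider the solutions with $d_2\sim\kappa D_2$. The section of $\cB_\xi$ by $f^\perp$ has volume $O(\kappa^2Y^3)$, and $\det\Lambda(f,\theta)\asymp F\kappa^2D_2^2$. By Minkowski's second theorem, the number of non-zero lattice points in the section is
$$
\ll\frac{Y^3}{FD_2^2}+\lambda^{-2}=V+\lambda^{-2}.
$$
We sum this over $\cF$, using \eqref{eq:F} and Lemma \ref{l:skew}, and then over dyadic values of $\kappa$.
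\end{proof}

Together, Lemmas \ref{l:U1} and \ref{l:U2} show that in all cases
\begin{equation}\label{eq:U}
U(F,Q,Y)\ll\cL FQY.
\end{equation}

\section{Level of distribution}

In this section we prove Theorem \ref{t:box}. Let $i\in\{1,2,3\}$ be the number of the case that holds. Both sides of the theorem are unchanged if we average $w$ over sign changes, so we may take $w$ to be even in each of $f,q,y$.

We may also assume that $w$ is smooth, that its support avoids $\Phi_2=0$ if $i=2$, and that its support avoids both $\Phi_1=0$ and $\Phi_3=0$ if $i\neq2$. Indeed, any $w$ can be approximated by such a function to within $\kappa$, outside the set where one of the relevant $|\Phi_j|$ is at most $\kappa$. By Lemmas \ref{l:U1} and \ref{l:U2} this changes $S(w)$ by $O(\kappa^{1/9}B)$. The change in the integral also tends to $0$ with $\kappa$.

For $\ba\in\cA_i(\RR)$ and $t>0$, let $w_t(\ba)$ be the value of $w(f/F,q/Q,y/Y)$ when the $i$th member is taken to be $\Phi_i(\ba)/t$. It vanishes unless $t\asymp D_i$. M\"obius inversion gives
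$$
S(w)=2\sum_m\mu(m)S(m),\qquad S(m)=\sum_d\ \sum_{\ba:\ dm\mid\Phi_i(\ba)}w_d(\ba),
$$
where $\ba$ runs over the primitive pairs on $\cA_i$ for which $f$ is irreducible. (When $i=1$, this means that $\Phi_1(y)$ is irreducible.) No $y\in W^\perp$ occurs here once $B$ is large. For $i\neq2$ this follows from the support of $w$. For $i=2$ it holds because such a $y$ has $d_2\mid R$, whereas $d\gg B^\delta$.

Let $M=B^{\delta/10^5}$. A term with $m>M$ corresponds to a good solution whose $i$th member is smaller than its usual size by a factor $\gg M$. Each solution arises $O(B^\ve)$ times. By \eqref{eq:U} these terms contribute $O(B^{1+\ve}/M)$.

Put $I(t)=\int_{\cA_i(\RR)}w_t(\ba)\dd\ba$. By homogeneity $I(t)=BD_iI_0(t/D_i)$, for a fixed smooth function $I_0$ with compact support in $\RR_{>0}$.

\begin{lemma}\label{l:LOD}
For $m\le M$ we have
$$
S(m)=\sum_d\nu_i(dm)I(d)+O(mB^{1-\delta/4000}).
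$$
\end{lemma}

\begin{proof}
We write $n=dm$ throughout.

\emph{The cases $i=2$ and $i=3$.} Fix $f$ and $d$. By Lemma \ref{l:cong}, the other member of $\ba$ runs over the primitive vectors in $\rho_f(n)$ lattices of type $n$. We apply Lemma \ref{l:lat} to each of them.

If $i=3$, then \eqref{eq:type} and Lemma \ref{l:rho} bound the total error by
$$
B^\ve F^2mD_3\Big(Q+\frac{Q^2}{mD_3}\Big)\ll mB^\ve F^2Q^2=mB^{1+\ve}\frac{D_3}Q.
$$
If $i=2$, the error for one lattice is $O(B^\ve(1+Y^2/\lambda_1^2))$. We sum this using \eqref{eq:F} and Lemma \ref{l:skew}, with $\kappa=1$ and with $Q$ replaced by constant multiples of $Q/m$. The bodies $\cB_\xi$ are then comparable to a ball of radius $Y$, and the total error is
$$
\ll mB^{1+\ve}(V^{-1/3}+D_1^{-1}).
$$

In both cases the main term is
$$
\sum_f\sum_d\frac{\rho_f(n)\gamma(n)}{n^2}J(f,d),
$$
where $J(f,t)$ is the integral of $w_t$ over the fibre of $\cA_i(\RR)$ above $f$. By homogeneity, $J(f,t)$ is $BD_i/F^2$ times a fixed smooth function of $(f/F,t/D_i)$. Lemma \ref{l:mean} now gives the required main term, with error $O(mBF^{-1/3000})$.

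\emph{The case $i=1$.} On the support of $w_d$ we have $|\Delta(q)|\gg Q^2$. Hence $|\Phi_1(y)|\asymp|y|$ for $y\in L_q$, by Lemma \ref{l:cong}(3). We also have $Q\le Y$, since $Q^2\le FY$ and $F\le Y$. By Lemma \ref{l:red} we may therefore drop the condition that $f$ be irreducible, with error
$$
\ll B^\ve(QY+Q^2F^{2/3})\ll B^{1+\ve}F^{-1/3}.
$$

For given $q$ and $d$, the vector $y$ runs over the elements of
$$
\Lambda_{q,n}=\{y\in L_q:n\mid\Phi_1(y)\}
$$
that are primitive in $L_q$. There are none unless $n\mid\Delta(q)$, so each $q$ allows $O(B^\ve)$ values of $d$. For these the lattice has determinant $\gg Q^2D_1$.

Call $q$ \emph{exceptional} if one of its lattices contains a non-zero vector $y$ with
$$
|y|\le Y'=V^{1/4}Q\sqrt{D_1}.
$$
Write $y=ky'$ with $y'$ primitive. We obtain a solution $(f',q,y')$ with $n\mid kd_1(y')$, so that
$$
|f'|\ll\frac{|y|}{n}\ll V^{1/4}\sqrt{D_3}.
$$
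We count these solutions by \eqref{eq:U} when $f'$ is irreducible, and by Lemma \ref{l:red} otherwise. Since $D_3\le Q^2$, the number of exceptional $q$ is
$$
\ll B^\ve\big(V^{1/2}Q^3+Q^2\sqrt{D_1}+Q^2D_3^{1/3}\big)\ll B^\ve Q^3(V^{1/2}+D_3^{-1/6}).
$$

For an exceptional $q$, both the sum over $y$ and the main term in Lemma \ref{l:lat} are $O(1+Y^2/(Q^2D_1))=O(V^{-1})$. For any other $q$, the error in Lemma \ref{l:lat} is $O(B^\ve(1+Y/Y'))=O(B^\ve V^{-3/4})$. As $Q^3=BV$, we conclude that
$$
S(m)=\sum_d\sum_q\delta(\Lambda_{q,n})J(q,d)+O\big(B^{1+\ve}(V^{1/4}+D_3^{-1/6}+F^{-1/3})\big).
$$
Here $J(q,t)$ is the integral of $w_t$ over the fibre of $\cA_1(\RR)$ above $q$. It is $Y^2/Q^2$ times a fixed smooth function of $(q/Q,t/D_1)$.

The density $\delta(\Lambda_{q,n})$ is $O(1/n)$ and vanishes unless $n\mid\Delta(q)$. It depends only on the image of $q$ in $\PP^2(\ZZ/n\ZZ)$. So the sum over $q$ splits into $O(n^{1+\ve})$ sums over lattices of type $n$ in $S_2$. When we apply Lemma \ref{l:lat} to these, the main terms add up to $\nu_1(n)I(d)$, by Fubini's theorem. By \eqref{eq:type} the total error is
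$$
\ll B^\ve D_1\frac{Y^2}{Q^2}\Big(Q+\frac{Q^2}{D_1}\Big)\ll B^\ve Y^2=B^{1+\ve}\frac{D_1}Q.
$$
Under the hypotheses of Theorem \ref{t:box}, all the errors that we have met are $O(mB^{1-\delta/4000})$.
\end{proof}

We sum Lemma \ref{l:LOD} over $m\le M$. Since $\nu_i(n)\ll n^{-2}$, the sum of the main terms may be extended to all $m$ with error $O(B/M)$. Thus
$$
S(w)=2\sum_d\nu_i^*(d)I(d)+o(B).
$$
By Lemma \ref{l:dens} and Mellin inversion we have
$$
\sum_d\nu_i^*(d)I(d)=\fS\int_0^\infty I(t)\frac{\dd t}{t^2}+O(BD_i^{-1/2}).
$$
Finally, the substitution $\lambda=\pm1/t$ in \eqref{eq:leray} shows that
$$
2\int_0^\infty I(t)\frac{\dd t}{t^2}=B\int_{\cT(\RR)}w\,\omega.
$$
Here we have used that $\omega$ is homogeneous of degree $1$ in each of $f$, $q$ and $y$. This completes the proof of Theorem \ref{t:box}.

\section{Concluding steps}

We now deduce Theorem \ref{t:main}. Let $\psi$ and $g$ be continuous functions with compact support in $\RR_{>0}$, such that $\int\psi(t)\dd t/t=1$. Let $G$ be a continuous function on $X(\RR)$, and put
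$$
w=\psi(\|f\|)\psi(\|q\|)g(\|f\|\|q\|\|y\|)G,
$$
extended continuously off $\cT(\RR)$. With $Y=B/(FQ)$ we have
\begin{equation}\label{eq:int}
\sum_{x\in X(\QQ)\setminus\Omega}g\Big(\frac{H(x)}B\Big)G(x)=\frac18\iint S(w)\frac{\dd F}F\frac{\dd Q}Q.
\end{equation}

Write $F=B^a$ and $Q=B^b$. The integrand vanishes unless $F,D_1,D_2,D_3\gg1$. This confines $(a,b)$ to within $O(1/\log B)$ of the quadrilateral
$$
\Pi=\{(a,b):a\ge0,\ 2a+b\le1,\ 1\le2a+3b\le2\}.
$$
Its vertices are $(0,\frac13)$, $(\frac12,0)$, $(\frac14,\frac12)$ and $(0,\frac23)$, and its area is $\frac18$.

Theorem \ref{t:box} applies to every point of $\Pi$ that is not within $O(\delta)$ of the boundary or of one of the lines $b=\frac13$ and $a+b=\frac12$. By Lemmas \ref{l:U1} and \ref{l:U2}, the omitted points contribute
$$
\ll\delta B(\log B)^2+B(\log B)^{7/4}
$$
to \eqref{eq:int}. The second term arises from integrating $\cL^{3/4}V^{-1/3}$ over $V\ge1$. Letting $B\to\infty$ and then $\delta\to0$, we find that the left hand side of \eqref{eq:int} equals
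\begin{equation}\label{eq:final}
\Big(\frac{\fS}{64}\int_{\cT(\RR)}w\,\omega+o(1)\Big)B(\log B)^2.
\end{equation}

When $G=1$, homogeneity shows that the integral is $\sigma_\infty\int g(t)\dd t$. On letting $g$ approximate the indicator function of $(\frac12,1]$ from above and below, we obtain $N(B)-N(B/2)\sim\frac12c_XB(\log B)^2$. A dyadic summation gives the asymptotic formula in Theorem \ref{t:main}.

It remains to check that $c_X$ is the constant $\alpha(X)\beta(X)\tau(X)$ of Peyre \cite{P95,P03}. Let $H_1,H_2,H_3$ be the pullbacks of the hyperplane classes on $\PP(W)$, $\PP(S_2)$ and $\PP(S_3^*)$. They form a basis of the geometric Picard group, and $-K_X=H_1+H_2+H_3$. In particular Galois acts trivially, and $\beta(X)=1$. The classes
$$
H_1,\qquad H_3-H_1,\qquad2H_3-H_2,\qquad H_1+2H_2-H_3
$$
are effective, being a fibre and the three divisors $\Phi_i=0$. They give the four inequalities that define $\Pi$.

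Conversely, each vertex of $\Pi$ is proportional to the class of a family of curves covering $X$. In the order listed above, these are the conics through the three points of $\Gamma$ in a plane containing $\ell$, the secants of $\Gamma$, the general lines, and the lines meeting $\ell$. Their degrees with respect to $(H_1,H_2,H_3)$ are $(0,1,2)$, $(1,0,1)$, $(1,2,1)$ and $(0,2,1)$. Hence $\Pi$ is the anticanonical section of the dual of the effective cone, and $\alpha(X)=\frac18$.

The Leray form on $\cT$ induces the Tamagawa measure on $X$, as in Salberger's work \cite{Sal}. Integrating over the fibres of $\cT\to X$ gives the local volumes $\sigma_\infty/8$ and $(1-p^{-1})^{-3}\sigma_p$. The convergence factors are $(1-p^{-1})^3$, and there is no Brauer--Manin obstruction since $X$ is rational. Thus $\tau(X)=\sigma_\infty\fS/8$, which completes the proof of Theorem \ref{t:main}.

We end with the proof of the corollary. The set $(X\setminus U)(\RR)$ is closed and has measure zero. Applying \eqref{eq:final} with $G$ concentrated near this set, we see that it contributes $o(B(\log B)^2)$ to $N(B)$.

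There are infinitely many reducible $f$ in the pencil. We may therefore choose one with $\disc f\neq0$ whose fibre meets $U$. This fibre is a plane blown up in three non-collinear points, at least one of which is rational. So it is a toric del Pezzo surface of degree $6$ and Picard rank at least $3$, on which $H$ is an anticanonical height. By the theorem of Batyrev and Tschinkel \cite{BT98}, its open torus contains $\gg B(\log B)^2$ rational points of height at most $B$. Any curve meeting the torus has anticanonical degree at least $2$, and so contains only $O(B)$ of these points. Hence $U(\QQ)\cap\Omega$ contains $\gg B(\log B)^2$ points of height at most $B$, and the corollary follows.

\end{document}
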